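\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{statement}[theorem]{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Age}{\operatorname{Age}}
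\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vir}{\mathrm{vir}}

\title[Quantum periods in birational contractions]{Quantum periods in birational contractions of log terminal Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g:Y\dashrightarrow X$ be a birational contraction between Fano varieties of any dimension with arbitrary quotient singularities, and let $E$ be its exceptional divisor. We prove that the regularized quantum periods satisfy
$$
\lim_{r\to+\infty}\hat G_{Y,rE}(t,x(r))=\hat G_X(t,x).
$$
Here $x$ denotes the parameters of the twisted sectors of age less than one, and $x(r)$ is obtained from $x$ by a polynomial change of variables. For canonical singularities there are no parameters. Beyond the canonical case, the uncorrected limit can diverge. The proof identifies the quantum period of every Fano orbifold with a series built from free rational curves. This series is defined, and satisfies the limit identity, for all klt Fano varieties.
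\end{abstract}

\maketitle

\section{Introduction}

Under mirror symmetry, contracting a divisor $E$ on a Fano variety $Y$ should correspond to degenerating its Landau-Ginzburg model. If $X$ is the outcome of the contraction, the expected relation between the regularized quantum periods is
\begin{equation}\label{eq:naive}
\lim_{r\to+\infty}\hat G_{Y,rE}(t)=\hat G_X(t).
\end{equation}
He and Sheshmani proposed this picture in \cite{HS25}. In \cite{HS26} they proved \eqref{eq:naive} for divisorial contractions of $\QQ$-factorial Fano threefolds with ordinary terminal singularities. The center there is a smooth, quotient or cA/n point, or a smooth curve through cA or cA/n points. The strongest subsequent result that we found in the literature is due to He, Sheshmani and Yau, who define the periods of terminal threefolds by means of resolutions.

\begin{theorem*}[cf. {\cite[Theorem 1.1]{HSY26}}]
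Identity \eqref{eq:naive} holds for every birational map $Y\dashrightarrow X$ of $\QQ$-factorial terminal Fano threefolds which contracts a single prime divisor $E$ and extracts no divisor.
\end{theorem*}

In these works the terminal hypothesis is essential, since positive discrepancies force all correction terms to vanish. Our aim is to remove this hypothesis, together with the restrictions on the dimension and on the contraction. Two new phenomena appear. First, the quantum period of a Fano orbifold has one parameter $x_v$ for each twisted sector of age less than one \cite{OP18}. Second, the correction terms no longer vanish, and \eqref{eq:naive} is false: Example \ref{ex:counter} is a divisorial contraction of toric del Pezzo surfaces with
$$
\hat G_{Y,rE}(t,0)=1+\tfrac23e^{r}t^2+\cdots .
$$

We show that all the corrections can be absorbed into a change of the parameters, which depends on the variety but not on the contraction. Let $\cV(X)$ be the finite set of valuations $v=k\ord_F$ of log discrepancy $A_X(v)<1$. If $X$ has quotient singularities, this set indexes the twisted sectors of age less than one. In Section \ref{sec:mult} we attach rational numbers $c_v(\delta,\bk)$ to such a Fano variety $X$. For a $\CC$-divisor $D$ we put
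\begin{equation}\label{eq:mu}
\mu_{X,D}(x)_v=e^{-v(D)}\sum_{\delta,\bk}c_v(\delta,\bk)\,e^{-D\cdot\delta}\,\frac{x^{\bk}}{\bk!},\qquad v\in\cV(X).
\end{equation}
The sum is over the finitely many effective curve classes $\delta$ and multi-indices $\bk=(k_u)_{u\in\cV(X)}$ with
$$
-K_X\cdot\delta+\sum_uk_u(1-A_X(u))=1-A_X(v).
$$
It equals $x_v$ plus a polynomial in the $x_u$ with $A_X(u)>A_X(v)$. Thus $\mu_{X,D}$ is a polynomial automorphism of $\CC^{\cV(X)}$. We omit $D$ from the notation when $D=0$. Our first main theorem is the following.

\begin{theorem}\label{thm:main}
Let $g:Y\dashrightarrow X$ be a birational map and $E$ an effective divisor on $Y$ such that:
\begin{enumerate}
\item $X$ and $Y$ are Fano varieties with quotient singularities;
\item $g^{-1}$ contracts no divisor;
\item the support of $E$ is the union of the divisors contracted by $g$.
\end{enumerate}
Then $\cV(X)\subseteq\cV(Y)$. Embed $\CC^{\cV(X)}$ in $\CC^{\cV(Y)}$ by extension by zero. For every $x\in\CC^{\cV(X)}$ we have
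$$
\lim_{r\to+\infty}\hat G_{Y,rE}(t,x(r))=\hat G_X(t,x),\qquad\text{where } x(r)=\mu_{Y,rE}^{-1}(\mu_X(x)).
$$
In particular, \eqref{eq:naive} holds as it stands if $Y$ has canonical singularities.
\end{theorem}

This follows from two further theorems. For every klt Fano variety we define an \emph{enumerative period} $\hat N_{X,D}(t,y)$, with $y\in\CC^{\cV(X)}$ (Definition \ref{def:N}). It is built from families of free rational curves and involves no virtual class. Most of the paper is devoted to the following comparison.

\begin{theorem}\label{thm:comparison}
Let $X$ be a Fano variety with quotient singularities and $D$ a $\CC$-divisor on $X$. Then
$$
\hat G_{X,D}(t,x)=\hat N_{X,D}(t,\mu_{X,D}(x)).
$$
\end{theorem}

For the enumerative period, the limit identity needs neither a correction nor quotient singularities.

\begin{theorem}\label{thm:klt}
Let $X$ and $Y$ be klt Fano varieties, and let $g$ and $E$ satisfy conditions (2) and (3) of Theorem \ref{thm:main}. Then $\cV(X)\subseteq\cV(Y)$, and for every Weil $\CC$-divisor $D$ on $Y$ and every $y\in\CC^{\cV(X)}$ we have
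$$
\lim_{r\to+\infty}\hat N_{Y,D+rE}(t,y)=\hat N_{X,g_*D}(t,y).
$$
\end{theorem}

For a terminal Fano variety, $\hat N$ is the quantum period of any $\QQ$-smoothing (Proposition \ref{prop:deform}). So Theorem \ref{thm:klt} contains the period identities of \cite{HS26}. We also treat fibrations, and we show that the limit of Laurent polynomial mirrors, whose existence is assumed in \cite{HS26}, exists after rescaling the torus. For this limit we prove the period condition only. We do not address the Calabi-Yau compactification or the polytope condition.

The idea that the point descendant only sees the component through the point is due to Mandel \cite{Man19}. He and Johnston \cite{Joh25} used it to express quantum periods without twisted insertions as curve counts, given a suitable anticanonical divisor. Johnston also suggested extending the period to singular varieties. The map $\mu_{X,D}$ plays the role that the inverse of the mirror map of \cite{CCIT15} plays for toric orbifolds.

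\subsection*{Outline of the paper}

Section \ref{sec:prelim} defines the two periods.

Section \ref{sec:mult} studies the virtual class. Only one kind of stable map contributes to the quantum period: a free curve with small trees attached at its orbifold points. Such a configuration has a virtual multiplicity, and we prove that it is a product of constants, one for each tree. There are two steps.
\begin{enumerate}
\item A local argument, based on extending a vector field, shows that the trees cannot be smoothed into the free curve.
\item It follows that the multiplicity is multiplicative when two free curves are glued. A monodromy argument then moves a tree from one free curve to another.
\end{enumerate}

Section \ref{sec:proof} deduces the main theorems, and Section \ref{sec:app} contains the counterexample and the applications.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
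We work over $\CC$. A \emph{Fano variety} is a projective klt variety $X$ with $-K_X$ ample, and $n$ is its dimension. If $X$ has quotient singularities, $\fX$ is its canonical stack, and a \emph{sector} is a component of the rigidified cyclotomic inertia stack of $\fX$. Curves have genus zero, curve classes are numerical, and Chow groups have rational coefficients. Limits of power series in $t$ are taken coefficientwise.
\end{convention}

\subsection{Valuations and twisted sectors}

\begin{definition}[Young valuations]
For a prime divisor $F$ over a Fano variety $X$ and an integer $k\ge1$, the valuation $v=k\ord_F$ has log discrepancy $A(v)=A_X(v)=k(1+a(F,X))>0$. We call $v$ \emph{young} if $A(v)<1$, and we write $\cV(X)$ for the set of young valuations.

A projective resolution $W\to X$ is \emph{good} if the sum $\partial W$ of its exceptional prime divisors has simple normal crossings and contains $F$ for every young $k\ord_F$.
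\end{definition}

By \cite[Proposition 2.36]{KM98}, the set $\cV(X)$ is finite and good resolutions exist. Unless two models are being compared, we choose $W$ so that $W\setminus\partial W$ is the smooth locus of $X$.

\begin{statement}[The local form of a map]\label{st:local}
Suppose that $X$ has quotient singularities. Let $\Phi:U\to X$ be a holomorphic map from an $n$-dimensional manifold, generically of rank $n$. Let $R_\Phi=K_U-\Phi^*K_X$ be its Jacobian $\QQ$-divisor. Near a general point of a prime divisor $P=(s=0)$, the map lifts to a representable morphism from a root stack along $P$ to $\fX$. This determines a sector $\Omega$, possibly untwisted.

Take an orbifold chart $(z_1,\dots,z_n)$ in which the monodromy is diagonal, with eigenvalues $e^{2\pi i\theta_j}$ and $0\le\theta_j<1$. Then $\Age(\Omega)=\sum\theta_j$, and $\Phi^*z_j=s^{\theta_j}a_j$ with $a_j$ holomorphic. Hence
$$
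\Phi^*(dz_1\wedge\dots\wedge dz_n)=s^{\Age(\Omega)}\eta_1\wedge\dots\wedge\eta_n,\qquad \eta_j=da_j+\theta_ja_j\frac{ds}{s},
$$
and therefore
\begin{equation}\label{eq:jac}
\ord_PR_\Phi+1-\Age(\Omega)\in\ZZ_{\ge0}.
\end{equation}
This integer is zero exactly when the $\eta_j$ form a basis of $\Omega^1_U(\log P)$ at a general point of $P$. We then say that $\Phi$ is \emph{tight} along $P$.
\end{statement}

The next lemma is a form of the McKay correspondence for valuations, cf. \cite{IR96,Yas04}.

\begin{lemma}\label{lem:mckay}
Suppose that $X$ has quotient singularities. The twisted sectors of age less than one correspond bijectively to the young valuations, and the age equals the log discrepancy. An arc in $W$ meeting $F$ with order $k$ at a general point lifts to the sector corresponding to $k\ord_F\in\cV(X)$.
\end{lemma}

\begin{proof}
For a twisted sector $\Omega$, let $v_\Omega$ be the monomial valuation with weights $\theta_j$. It is the generic order of vanishing along the arcs $z_j=s^{\theta_j}a_j(s)$, so it depends only on $\Omega$.

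If $\Phi$ is tight along $P$, then $(\lambda,p)\mapsto(\lambda^{\theta_j}a_j(p))_j$ has generic rank $n$ on $\CC^*\times P$. So no nonzero weighted homogeneous function vanishes on its image, and $\ord_P$ restricts to $v_\Omega$ on $\CC(X)$. For algebraic $\Phi$, the ramification formula gives $\ord_PR_\Phi+1=A(\ord_P|_{\CC(X)})$.

Let $v=k\ord_F$ be young. Apply \ref{st:local} to a cyclic cover of degree $k$ of an open subset of $W$, branched along $F$. We obtain a sector $\Omega(v)$ with $A(v)-\Age\Omega(v)\in\ZZ_{\ge0}$. Since $0<A(v)<1$, the two numbers are equal. So the cover is tight and $v=v_{\Omega(v)}$.

Conversely, let $\Omega$ be twisted of age less than one, say with $\theta_1>0$. In an \'etale chart, set $a_1=1$ and use $s,a_2,\dots,a_n$ as coordinates. This is a tight algebraic map. Hence $v_\Omega=k\ord_F$ for some $k$ and $F$, and $A(v_\Omega)=\Age(\Omega)$. At a general point of $P$ the map is locally the cyclic cover above, so $\Omega(v_\Omega)=\Omega$.
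\end{proof}

From now on we identify young valuations with the corresponding sectors.

\subsection{The quantum period of a Fano orbifold}

Let $X$ be a Fano variety with quotient singularities. The \emph{weight} of a curve class $\beta$ and a multi-index $\bk=(k_v)_{v\in\cV(X)}$ is
$$
w(\beta,\bk)=-K_X\cdot\beta+\sum_vk_v(1-A(v)).
$$
Let $\cK=\cK(\beta,\bk)$ be the proper stack of twisted stable maps to $\fX$ of class $\beta$ with $k_v$ labelled markings in the sector $v$. Let $\cK^+$ be the stack with one more marking $p_0$, which is untwisted. Their virtual dimensions are $n-3+w$ and $n-2+w$.

We use two standard properties of the virtual classes \cite{AGV08}. On the locus where $p_0$ lies on a nonconstant component, $[\cK^+]^{\vir}$ is the smooth pullback of $[\cK]^{\vir}$. The Gysin pullback of $[\cK]^{\vir}$ to a boundary divisor $\cK_1^+\times_{\fX}\cK_2^+$ with untwisted node is the pullback of $[\cK_1^+]^{\vir}\times[\cK_2^+]^{\vir}$ along the diagonal (the splitting axiom).

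Let $\psi$ be the cotangent line class at $p_0$. For a cycle $V$ of dimension $n+e$ on a space of stable maps to $X$ or $\fX$, define $\nu(V)\in\QQ$ by
$$
\ev_{0*}(\psi^e\cap V)=\nu(V)[X].
$$
Thus $\nu([\cK^+]^{\vir})$ is the invariant $\langle\psi^{w-2}\mathrm{pt},\prod_v\mathbf 1_v^{k_v}\rangle_\beta$.

\begin{definition}[cf. \cite{OP18}]
The \emph{regularized quantum period} of $(X,D)$ is
$$
\hat G_{X,D}(t,x)=1+\sum_{w\ge2}w!\,t^w\sum_{w(\beta,\bk)=w}\nu\big([\cK^+(\beta,\bk)]^{\vir}\big)\,e^{-D\cdot\beta}\,\frac{x^{\bk}}{\bk!}.
$$
\end{definition}

If $X$ is terminal, then $\cV(X)=\emptyset$ and this is the series used in \cite{HS26}.

Let $C$ be a component of a twisted stable map, and let $q\ne p_0$ be a special point of $C$. The \emph{branch} at $q$ is the marking $q$ itself, or the subcurve attached to $C$ at the node $q$. Assume that the branch does not contain $p_0$. Its class and its markings give it a weight $w_q$, which is positive by stability and the ampleness of $-K_X$. If $\Omega_q$ is the sector of $C$ at $q$, orbifold Riemann-Roch on the branch shows that $\Age(\Omega_q)+w_q$ is an integer. Hence
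\begin{equation}\label{eq:branch}
\Age(\Omega_q)+w_q\ge1.
\end{equation}

\subsection{Free families and the enumerative period}

Let $X$ be any Fano variety and $W$ a good resolution. Let $v_i=k_i\ord_{F_i}$, for $1\le i\le l$, be young valuations. A \emph{curve of type $(v_1,\dots,v_l)$} is a nonconstant map $f:(\PP^1,q_1,\dots,q_l)\to W$ such that
$$
f^*F=\sum_{i:F_i=F}k_iq_i\qquad\text{for every component $F$ of }\partial W.
$$
The tangent and obstruction spaces of the moduli stack of such curves are $H^0$ and $H^1$ of
$$
N_f=\operatorname{coker}\Big(T_{\PP^1}\big(-\textstyle\sum q_i\big)\to f^*T_W(-\log\partial W)\Big),
$$
cf. \cite[\S5]{KMc99}. We call $f$ \emph{free} if $N_f$ is globally generated. On $\PP^1$ this is equivalent to generic global generation. So, by generic smoothness, the general member of an irreducible family sweeping out a dense subset of $W$ is free.

A \emph{free family} $S$ is an irreducible component of the stack of free curves of some type. Let $\beta_S$ be the class of its members on $X$, and put
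$$
w(S)=-K_X\cdot\beta_S+\sum_i(1-A(v_i)).
$$
By Riemann-Roch, $S$ is smooth of dimension $n-3+w(S)$. Let $S^+$ parametrize its members together with a point $p_0$ distinct from the $q_i$.

The fibre of $N_f$ at $q_i$ is the tangent space of $F_i$. So global generation shows that the evaluation maps $S\to F_i$ and $S^+\to W$ are smooth. In particular $w(S)\ge2$, and the general member of $S$ avoids any given closed subset of codimension two.

If $W'\to W$ is a morphism of good resolutions, the curves of a given type on $W'$ are exactly those on $W$ which avoid the image of the exceptional locus. Hence free families, taken up to dense open subsets, do not depend on $W$. There are finitely many of each weight.

Put $n(S)=\nu(\overline{S^+})$, where the closure is taken in the space of stable maps to $X$.

\begin{lemma}\label{lem:birational}
The number $n(S)$ is unchanged if it is computed in the space of stable maps to $W$.
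\end{lemma}

\begin{proof}
Consider a stable map to $W$ sending $p_0$ to the open set where $W\to X$ is an isomorphism. If the component containing $p_0$ is nonconstant, it remains so in $X$. If it is constant, each branch on it contains a marking or a nonconstant component through the image of $p_0$, and so survives in $X$. In both cases stabilization does not contract the component containing $p_0$. Thus $\psi$ pulls back to $\psi$ over this open set, and the projection formula applies.
\end{proof}

\begin{definition}[The enumerative period]\label{def:N}
For a Weil $\CC$-divisor $D$ on $X$, let $\widetilde D\cdot S$ be the degree on a member of $S$ of the strict transform of $D$ on $W$. We set
$$
\hat N_{X,D}(t,y)=1+\sum_{l\ge0}\frac1{l!}\sum_{v_1,\dots,v_l\in\cV(X)}\ \sum_{S}w(S)!\,n(S)\,e^{-\widetilde D\cdot S}\,y_{v_1}\cdots y_{v_l}\,t^{w(S)},
$$
where $S$ runs over the free families of type $(v_1,\dots,v_l)$.
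\end{definition}

\begin{lemma}\label{lem:free}
Suppose that $X$ has quotient singularities.
\begin{enumerate}
\item Consider an irreducible family of nonconstant twisted stable maps with irreducible domain, sweeping out a dense subset of $X$. Its general member is unobstructed.
\item Consider the components of the stack of twisted stable maps with young markings $v_1,\dots,v_l$ which are generically families as in (1). Lifting to $\fX$ identifies them, bijectively and birationally, with the free families of type $(v_1,\dots,v_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the pushforward of $f^*T_{\fX}$ to the coarse curve. The tangent and obstruction spaces are $H^0$ and $H^1$ of $\mathcal N=\mathcal E/T_{\PP^1}(-\sum q_i)$. As above, $\mathcal N$ is globally generated for the general member. This proves (1).

By Lemma \ref{lem:mckay}, a free family lifts generically to a family as in (1), of dimension equal to the virtual dimension. So it is dense in a component. The correspondence is birational, because such a twisted map and its automorphisms are determined by the coarse map.

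Conversely, take a component as in (2). Since $\mathcal N$ is globally generated, its general member avoids the singular locus of $X$ away from the markings. At $q_i$ write $z_j=s^{\theta_j}a_j(s)$. The fibre of $\mathcal N$ at $q_i$ is the space of variations of $(a_j(0))_j$, modulo rescaling of $s$. So these leading coefficients are general.

The map $(s,a)\mapsto(s^{\theta_j}a_j)_j$ restricts $\ord_s$ to $v_i$. Hence it lifts to $W$ at a general point of $(s=0)$, and it pulls $F_i$ back to $k_i(s=0)$ there. Thus the general member has type $(v_1,\dots,v_l)$.
\end{proof}

\section{The virtual multiplicity associated to a free family}\label{sec:mult}

In this section $X$ is a Fano variety with quotient singularities. We shrink each free family $S$ so that it is an open substack of the stack of twisted stable maps, and we write $\overline S$ for its closure there.

\subsection{The dimension estimate}

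The \emph{core} of a map in $\cK^+$ is the component containing $p_0$, marked by $p_0$ and by its other special points $q_1,\dots,q_l$. We write $\Omega_i$ for its sector at $q_i$ and $w_i$ for the weight of the branch there.

\begin{lemma}\label{lem:dim}
Let $V\subseteq\cK^+(\beta,\bk)$ be irreducible with $\ev_0|_V$ dominant, and let $w=w(\beta,\bk)$. Then $w\ge2$, and the cores of the general members of $V$ form a family of dimension at most $n-2+w$. If equality holds, the cores are dense in $S^+$ for a free family $S$ of some type $(v_1,\dots,v_l)$, and $w_i=1-A(v_i)$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on the number of components of the general member.

Suppose that the core is constant. It maps to a general point of $X$, so the $q_i$ are untwisted nodes, and $l\ge2$. Each branch, marked by its node, moves in a dominant family. So $w_i\ge2$ by induction. The cores have $n-2+l<n-2+w$ parameters.

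Suppose that the core is nonconstant. By Lemma \ref{lem:free}(1), its moduli stack is smooth at the general core, of dimension
$$
n-2+\Big(w-\sum_iw_i\Big)+\sum_i(1-\Age\Omega_i)=n-2+w-\sum_i(\Age\Omega_i+w_i-1).
$$
By \eqref{eq:branch} this is at most $n-2+w$. It is at least $n$ by dominance, so $w\ge2$.

In case of equality, the cores are dense in a component and $\Age\Omega_i+w_i=1$ for all $i$. If some $q_i$ were untwisted, it would move freely on the core. Its branch would then form a dominant family of weight one, contrary to the induction hypothesis. So all the $\Omega_i$ are young, and Lemma \ref{lem:free}(2) applies.
\end{proof}

\subsection{The local rigidity of a branch}

\begin{proposition}\label{prop:rigid}
Consider a family of twisted stable maps with young markings over a variety $Z$, and an irreducible subvariety $Z_0\subseteq Z$. Suppose that over $Z_0$ the curves have a distinguished node $q$, at which a branch $B$ is attached to a component $C$. Let $v=k\ord_F$ be young, and assume that for the general member over $Z_0$:
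\begin{enumerate}
\item near $q$, the map on $C$ lifts to $W$, with $f^*\partial W=f^*F=kq$;
\item the contact points $f(q)$ are dense in $F$;
\item $B$ has weight $1-A(v)$.
\end{enumerate}
Then the node $q$ persists over a neighbourhood in $Z$ of a general point of $Z_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Reduction to a family of discs.} Pass to an \'etale neighbourhood of the generic point of $Z_0$, and suppose that $q$ is smoothed on some component containing $Z_0$. Choose a subvariety of $Z_0$ of dimension $n-1$ whose contact points are dense in $F$. Choose an $n$-dimensional subvariety of $Z$ which contains it and on which $q$ is generically smoothed. Normalize, and localize at a general point of a divisor over the smaller subvariety.

We obtain a family over a polydisc with coordinates $(\tau,u)$, where $u=(u_1,\dots,u_{n-1})$. The divisor $(\tau=0)$ maps to $Z_0$, and $u\mapsto f(q)$ is a local isomorphism to $F$. For general $(\tau,u)$ the node $q$ is smoothed.

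Contract $B$ in the family of coarse curves. For instance, add sections to stabilize the other components, forget the markings on $B$, and stabilize. Near the image of $B$, the new family is a polydisc $U$ with coordinates $(s,\tau,u)$, and the node $q$ maps to $(s=\tau=0)$. The stable maps define a meromorphic map $\Phi:U\dashrightarrow X$. Let $\Phi_\tau$ be its restriction to a level set of $\tau$, which has dimension $n$.

By our choices, $\Phi_0$ lifts to a cyclic cover of degree $k$ of an open subset of $W$, branched along $F$. After shrinking, we therefore have
$$
R_{\Phi_0}=(A(v)-1)\cdot(s=0).
$$
We may also assume that, near the boundary circles of the $s$-discs, every $\Phi_\tau$ is a local isomorphism to the smooth locus of $X$.

\textbf{Step 2: The Jacobian.} Take $m$ with $-mK_X$ very ample, and a rational $m$-canonical form $\omega$ with divisor $-H$, where $H\in|-mK_X|$ is general. After shrinking again, $H$ misses the image of $\Phi_0$ and the images of all the boundary circles. Write
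$$
\Phi_\tau^*\omega=h\cdot(ds\wedge du_1\wedge\dots\wedge du_{n-1})^{m}.
$$
By the argument principle, the number of zeros minus the number of poles of $h$ on an $s$-disc is constant. At $\tau=0$ it equals $m(A(v)-1)$.

Now take $(\tau,u)$ general. The disc is an open subset of one component of the stable map. Let $q_1,\dots,q_e$ be the special points in the disc, with sectors $\Omega_j$ and branches of weights $w_j$. The part of the curve lying over the disc has the same markings as $B$, and the same intersection number with $H$. So the disc itself meets $H$ with total multiplicity $m(1-A(v)-\sum w_j)$. Since $\operatorname{div}h=mR_{\Phi_\tau}-\Phi_\tau^*H$, the degree of $R_{\Phi_\tau}$ on the disc is $-\sum w_j$.

On the other hand, \eqref{eq:jac} and \eqref{eq:branch} give
$$
\ord_{q_j}R_{\Phi_\tau}\ge\Age(\Omega_j)-1\ge-w_j.
$$
At all other points of the disc, $\Phi_\tau$ lifts to $\fX$, so the order of $R_{\Phi_\tau}$ is nonnegative. Hence equality holds everywhere. That is, $\Phi_\tau$ is tight at each $q_j$, with $\ord_{q_j}R_{\Phi_\tau}=-w_j$, and it is \'etale over $\fX$ at the other points of the disc.

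\textbf{Step 3: The vector field.} Let $\xi$ be the meromorphic vector field on $U$ defined by $d\Phi(\xi)=0$ and $d\tau(\xi)=1$. It is holomorphic wherever $\Phi_\tau$ is \'etale over $\fX$.

It is also holomorphic at the points $q_j$ of a general disc. Indeed, let $P_j\subset U$ be the divisor swept out by $q_j$. By tightness, the forms $\eta_1,\dots,\eta_n,d\tau$ are a basis of $\Omega^1_U(\log P_j)$ there, and $\xi$ is the last element of the dual basis.

So the polar divisor of $\xi$ misses the general disc. It cannot contain a whole disc either, because $\xi$ is holomorphic near the boundary circles. Therefore the polar divisor is empty, and $\xi$ is holomorphic on $U$.

Near the origin, the flow of $\xi$ identifies $\Phi_\tau$ with $\Phi_0$. Thus $R_{\Phi_\tau}$ is $A(v)-1$ times a divisor meeting each nearby disc once. The points $q_j$ tend to the origin with $(\tau,u)$. It follows that $e=1$ and $w_1=1-A(v)$.

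So the branch at $q_1$ carries the whole degree and all the markings of $B$. It is not a single marking, since $B$ is stable. Hence $q_1$ is a node. It specializes to $q$, since otherwise the part of $B$ between $q$ and the limit of $q_1$ would be constant and unmarked, and thus unstable. This contradicts the assumption that $q$ is smoothed.
\end{proof}

\subsection{The global factorization}

\begin{construction}[The virtual multiplicity]\label{con:mult}
A \emph{decoration} of $v\in\cV(X)$ is a pair $(\delta,\bk)$ of weight $1-A(v)$. It is \emph{trivial} if $\delta=0$ and $\bk$ consists of one marking of type $v$.

Let $S$ be a free family of type $(v_1,\dots,v_l)$, and let $d_i=(\delta_i,\bk_i)$ be a decoration of $v_i$. Put $\cK=\cK(\beta_S+\sum\delta_i,\sum\bk_i)$. Its virtual dimension is $\dim S$.

Let $\cB$ be the stack of maps in $\cK$ with a distinguished node $q_i$ for each nontrivial $d_i$. We require that these nodes cut off disjoint branches with the classes and labelled markings prescribed by the $d_i$, and that the remaining curve have sector $v_i$ at $q_i$. For trivial $d_i$, the point $q_i$ is the corresponding marking. The remaining curve, which may be reducible, defines a proper morphism $\pr$ from $\cB$ to the stack of twisted stable maps containing $S$.

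The morphism $\iota:\cB\to\cK$ is representable and finite. \'Etale locally it is the inclusion of the locus where the nodes $q_i$ persist. Let $S^\circ\subseteq\overline S$ be the open set of unobstructed maps over which $\iota_{\mathrm{red}}:\cB_{\mathrm{red}}\to\cK_{\mathrm{red}}$ is \'etale. We have:
\begin{quote}
$(*)$ Let $S'\subseteq\overline S$ be irreducible and generically unobstructed. If $S'$ satisfies conditions (1) and (2) of Proposition \ref{prop:rigid} at every $q_i$, then $S^\circ$ contains the generic point of $S'$.
\end{quote}
Indeed, otherwise some irreducible subvariety of the non-\'etale locus would dominate $S'$. By Proposition \ref{prop:rigid}, all the nodes $q_i$ persist near its general point. So $\iota_{\mathrm{red}}$ is \'etale there, a contradiction.

In particular $S^\circ\neq\emptyset$. Chow groups do not see nilpotents, so the pullback $\iota^*$ is defined over $S^\circ$, and it commutes with Gysin maps. We define $m(S;d)\in\QQ$ by
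\begin{equation}\label{eq:m}
\pr_*\iota^*[\cK]^{\vir}=m(S;d)\,[S^\circ].
\end{equation}
If all the $d_i$ are trivial, then $m(S;d)=1$. By smooth pullback, \eqref{eq:m} also holds for $\cK^+$ over a dense open subset of $S^+$, with the same number.
\end{construction}

Let $S_1,S_2$ be free families, and let $\Delta$ be a component of $S_1^+\times_WS_2^+$. It is smooth of dimension $n-4+w(S_1)+w(S_2)$, which is one less than the virtual dimension for the glued curves. Locally, $\Delta$ is the zero scheme of the smoothing parameter of the new node in the stack of twisted stable maps. Hence this stack is unobstructed along $\Delta$, and $\Delta$ is locally a smooth divisor in it. By Lemma \ref{lem:free}, the component containing $\Delta$ is the closure of a free family $S$. We call $S$ a \emph{sum} of $S_1$ and $S_2$.

\begin{lemma}\label{lem:glue}
Let $S$ be a sum of $S_1$ and $S_2$, and let $d,d'$ be decorations of the markings of $S_1,S_2$. Then $m(S;d,d')=m(S_1;d)\,m(S_2;d')$.
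\end{lemma}

\begin{proof}
The component $\Delta$ dominates both $S_1^+$ and $S_2^+$. So by $(*)$ its generic point lies in $S^\circ$. We shrink $\Delta$ and apply to \eqref{eq:m} the Gysin map of the new node. The right side becomes $m(S;d,d')[\Delta]$.

Over $\Delta$, cutting the node identifies $\cB$ with $\cB_1^+\times_{\fX}\cB_2^+$. The smoothing parameter of this node is the same for the whole curve as for the curve with the branches removed. By the splitting axiom, the left side therefore becomes the pullback along the diagonal of
$$
\pr_*\iota^*[\cK_1^+]^{\vir}\times\pr_*\iota^*[\cK_2^+]^{\vir}=m(S_1;d)\,m(S_2;d')\,[S_1^+\times S_2^+].
$$
Since the evaluation maps are smooth, this pullback is $m(S_1;d)\,m(S_2;d')[\Delta]$.
\end{proof}

\begin{lemma}\label{lem:swap}
Suppose that a marking $q$ of $S_1$ and a marking $q'$ of $S_2$ have the same type $k\ord_F$. Then some sum of $S_1$ and $S_2$ is preserved by exchanging the labels $q$ and $q'$.
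\end{lemma}

\begin{proof}
Put $w=w(S_1)+w(S_2)$. Let $\mathfrak C$ be the smooth stack of prestable curves with an effective Cartier divisor $\Gamma$ of degree two, and with the remaining markings of $S_1$ and $S_2$ lying outside $\Gamma$. Let $M\to\mathfrak C$ parametrize maps to $W$, in the sum of the two curve classes, which satisfy the contact conditions with $k\Gamma$ in place of $kq+kq'$.

The $N$ components of $\partial W$ define a smooth morphism $W\to[\mathbb A^N/\mathbb G_m^N]$, with relative tangent bundle $T_W(-\log\partial W)$. The points of $M$ are the sections of its pullback to the curve. Hence the dimension of $M$ is everywhere at least
$$
\dim\mathfrak C+\chi(f^*T_W(-\log\partial W))=n-3+w.
$$

Consider the points of $\mathfrak C$ where the curve has one node $ab=0$ and $\Gamma=(a+b=0)$. Nearby, the universal family has the form
$$
ab=\tau,\qquad\Gamma=(a+b=\sigma),
$$
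where $\sigma,\tau$ are part of a coordinate system on $\mathfrak C$.

Let $\widehat S_1$ parametrize members of $S_1$ with a nonzero tangent vector at $q$, and define $\widehat S_2$ in the same way. The term of order $k$ in the direction normal to $F$ gives smooth morphisms $\widehat S_i\to L$, where $L$ is the normal bundle of $F$ minus the zero section. On the nodal curve we have $(a+b)^k=a^k+b^k$. So, over $\sigma=\tau=0$, the contact condition says exactly that the two components define the same point of $L$. Thus
$$
(\widehat S_1\times_L\widehat S_2)/\mathbb G_m
$$
is an open substack of $(\sigma=\tau=0)\subset M$. It is nonempty because $L$ is irreducible, and it is smooth of dimension $n-5+w$. Consequently $M$ is smooth along it, and $\sigma,\tau$ are part of a coordinate system on $M$.

Take a small polydisc in a chart of $M$ at such a point. The two points of $\Gamma$ correspond to the roots of $a^2-\sigma a+\tau$. Ordering them gives a connected double cover of the locus $\sigma^2\ne4\tau$. This cover parametrizes twisted stable maps with markings $q,q'$, and its deck involution exchanges the two labels. Where $\tau=0$ and $\sigma\ne0$, the curve is a member of $S_1$ glued to a member of $S_2$ at a point outside $\partial W$. So the cover maps to the closure of a sum of $S_1$ and $S_2$, and this sum has the required property.
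\end{proof}

\begin{proposition}\label{prop:factor}
There are rational numbers $c_v(d)$, indexed by the young valuations $v$ and their decorations $d$, such that
$$
m(S;d_1,\dots,d_l)=\prod_{i=1}^lc_{v_i}(d_i)
$$
for every free family $S$ of type $(v_1,\dots,v_l)$. For the trivial decoration, $c_v(d)=1$.
\end{proposition}

\begin{proof}
Suppose that the first markings of $S_1$ and $S_2$ have the same type. Lemmas \ref{lem:glue} and \ref{lem:swap} give
$$
m(S_1;d_1,d_2,\dots)\,m(S_2;d'_1,d'_2,\dots)=m(S_1;d'_1,d_2,\dots)\,m(S_2;d_1,d'_2,\dots).
$$
The same holds for any other pair of markings of equal type.

First take all the decorations except $d_1$ to be trivial. We find that a multiplicity with a single nontrivial decoration $d$, at a marking of type $v$, depends only on $v$ and $d$. Call it $c_v(d)$. If $v$ occurs in no free family, set $c_v(d)=0$ for nontrivial $d$.

Next take $S_2=S_1=S$ with all the $d'_i$ trivial. We find that $m(S;d_1,d_2,\dots)$ is $c_{v_1}(d_1)$ times the multiplicity in which $d_1$ is replaced by the trivial decoration. The proposition follows by induction.
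\end{proof}

These are the constants in \eqref{eq:mu}. A constant branch with one marking is unstable, so a nontrivial decoration of that form has $c_v(d)=0$. In every other nontrivial decoration of $v$, each marking $u$ satisfies $1-A(u)<1-A(v)$. This proves the triangular form of $\mu_{X,D}$ stated in the introduction.

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Fix $(\beta,\bk)$ of weight $w$, and represent $[\cK^+(\beta,\bk)]^{\vir}$ by a linear combination of irreducible cycles $V$ of dimension $n-2+w$. If $\ev_0|_V$ is not dominant, then $\nu(V)=0$.

Otherwise, suppose that the general core has $l$ special points besides $p_0$. Ordering them gives a finite cover $V'\to V$ of degree $l!$, possibly reducible, inside the stacks of maps with distinguished nodes. On these stacks both $\psi$ and $\ev_0$ are pulled back along the morphism $\pr$ which removes the branches. So
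$$
l!\,\nu(V)=\nu(\pr_*V').
$$
By Lemma \ref{lem:dim}, $\pr_*V'$ is a combination of the cycles $\overline{S^+}$. The components of $V'$ which contribute are exactly the components of $\iota^*V$ dominating $S^+$, for the various $S$ and $d$ of Construction \ref{con:mult}. Summing over $V$ and using Proposition \ref{prop:factor}, we obtain
$$
\nu([\cK^+(\beta,\bk)]^{\vir})=\sum_l\frac1{l!}\sum_{v_1,\dots,v_l}\sum_Sn(S)\sum_{\substack{\beta_S+\sum\delta_i=\beta\\ \sum\bk_i=\bk}}\frac{\bk!}{\bk_1!\cdots\bk_l!}\prod_{i=1}^lc_{v_i}(\delta_i,\bk_i).
$$
The multinomial coefficient counts the distributions of the labelled markings among the branches. In every term $w(S)=w$, and
$$
D\cdot\beta=\widetilde D\cdot S+\sum_i\big(v_i(D)+D\cdot\delta_i\big).
$$
Multiply by $w!\,t^we^{-D\cdot\beta}x^{\bk}/\bk!$ and sum over $\beta$ and $\bk$. The sum over the decorations of $v_i$ becomes $\mu_{X,D}(x)_{v_i}$, which proves the theorem.
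\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
Let $p:W\to Y$ and $q:W\to X$ be a common resolution. The divisor $p^*K_Y-q^*K_X$ is $q$-exceptional, and its negative is $q$-nef. By the negativity lemma \cite[Lemma 3.39]{KM98} it is effective. Hence $A_X\ge A_Y$ and $\cV(X)\subseteq\cV(Y)$.

Choose $W$ good for both $X$ and $Y$. The $q$-exceptional divisors are the $p$-exceptional divisors together with the components of $\widetilde E$. Since $y$ vanishes outside $\cV(X)$, only the free families $S$ of $Y$ with all types in $\cV(X)$ contribute to $\hat N_{Y,D+rE}(t,y)$.

The general member of $S$ is not contained in $\widetilde E$. So $\widetilde E\cdot S\ge0$, with equality exactly when the general member is disjoint from $\widetilde E$. Therefore the limit exists, and the families which survive are precisely the free families of $X$.

For such a family, the weight is $\dim S-n+3$ on both varieties. The number $n(S)$ is the same on both by Lemma \ref{lem:birational}. Finally, the strict transforms of $D$ and $g_*D$ differ by components of $\widetilde E$, so they have the same degree on $S$.
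\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:comparison} and \ref{thm:klt},
$$
\hat G_{Y,rE}(t,x(r))=\hat N_{Y,rE}(t,\mu_X(x))\longrightarrow\hat N_X(t,\mu_X(x))=\hat G_X(t,x).
$$
If $Y$ is canonical, then $\cV(Y)$ and $\cV(X)$ are empty.
\end{proof}

In \cite{HS26} the period of a terminal threefold is defined by a $\QQ$-smoothing. The next proposition and Theorem \ref{thm:comparison} show that this definition gives $\hat N$.

\begin{proposition}\label{prop:deform}
Let $\mathcal X\to T$ be a flat projective $\QQ$-Gorenstein family of terminal Fano varieties over a smooth connected curve. Let $\mathcal D$ be a $\CC$-linear combination of Cartier divisors on $\mathcal X$ containing no fibre. Then $\hat N_{\mathcal X_s,\mathcal D_s}(t)$ is independent of $s\in T$.
\end{proposition}

\begin{proof}
Let $X$ be a fibre. Its free families consist of the free rational curves in its smooth locus. Let $V$ be an irreducible cycle of dimension $n-2+w$ in the space of one-pointed stable maps to $X$ of anticanonical degree $w$. We claim that $\nu(V)=0$ unless $V=\overline{S^+}$ for a free family $S$.

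A dominant family of irreducible pointed curves of degree $w_0$, with strict transforms $\widetilde C$ on $W$, has dimension at most
$$
n-2-K_W\cdot\widetilde C\le n-2+w_0.
$$
Since $X$ is terminal, equality requires $\widetilde C\cap\partial W=\emptyset$. The inequality also gives $w_0\ge2$.

Suppose that the general member of a dominant $V$ has a branch, of degree $w_i>0$. Its attaching point adds a parameter to the core only if it moves along the core. In that case the branch passes through a general point, so $w_i\ge2$. Thus the cores have fewer than $n-2+w$ parameters, and the same count applies to constant cores. Since $\psi$ is pulled back from the core, $\nu(V)=0$. This proves the claim.

Now fix $w$ and the degree on $\mathcal D$. In the relative space of one-pointed stable maps, the free curves in the smooth loci of the fibres form an open substack which is smooth over $T$. Its closure $\mathcal S$ is flat over $T$. So $\nu([\mathcal S_s])$ is constant: it is the coefficient of $[\mathcal X]$ in $\ev_{0*}(\psi^{w-2}\cap[\mathcal S])$. Each free family of $\mathcal X_s$ with these degrees occurs in $[\mathcal S_s]$ with multiplicity one. By the claim, the other components contribute zero.
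\end{proof}

\section{Applications}\label{sec:app}

We first show that the change of variables in Theorem \ref{thm:main} cannot be omitted, or replaced by a linear one.

\begin{example}[Failure of the uncorrected identity]\label{ex:counter}
Let $Y$ be the toric del Pezzo surface with rays
$$
\rho_0=(-1,0),\quad\rho_1=(1,4),\quad\rho_2=(2,5),\quad\rho_3=(0,-1),
$$
and toric divisors $D_i$. Contracting $E=D_1$ gives $X=\PP(1,2,5)$. The young sectors of $Y$ are $v=\frac14(\rho_0+\rho_1)=(0,1)$, of age $\frac12$, and $u=\frac13(\rho_1+\rho_2)$, of age $\frac23$.

The $I$-function of $Y$ extended by $v$ is
$$
I=\sum_{\lambda,k}Q^{\beta}\frac{\zeta^k}{k!\,z^k}\prod_{i=0}^3\frac{\prod_{b\in\lambda_i+\ZZ,\ b\le0}(D_i+bz)}{\prod_{b\in\lambda_i+\ZZ,\ b\le\lambda_i}(D_i+bz)}\ \mathbf 1_{\sum\{-\lambda_i\}\rho_i}.
$$
The sum is over $k\in\ZZ_{\ge0}$ and $\lambda\in\QQ^4$ such that $\sum\lambda_i\rho_i+kv=0$ and the $\rho_i$ with $\lambda_i\notin\ZZ_{\ge0}$ span a cone of the fan. The effective class $\beta$ is given by $(D_i\cdot\beta)_i=\lambda+(\frac k4,\frac k4,0,0)$. By the mirror theorem \cite[Theorem 31]{CCIT15}, if $I=\mathbf 1+\gamma/z+O(z^{-2})$, then $I$ is the $J$-function of $Y$ at $\gamma$.

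Every term other than $\mathbf 1$ has positive weight $w=k+\sum\lambda_i$. In such a term, a class of complex Chen-Ruan degree $j$ comes with $z^{-w-j}$. So $\gamma$ is a combination of $\mathbf 1$, $\mathbf 1_u$ and $\mathbf 1_v$.
\begin{enumerate}
\item The class $\mathbf 1$ occurs only when all the $\lambda_i$ are nonnegative integers. There is no such relation with $w=1$. For $w=2$ the only one is $\rho_3+v=0$, whose class $\phi$ has $E\cdot\phi=\frac14$.
\item In the sector $u$ we have $w=\frac23\lambda_0+\frac43\lambda_3+\frac23k$, with $\lambda_0,\lambda_3\in\ZZ_{\ge0}$. This never equals $\frac13$.
\item In the sector $v$ we have $w=\frac12\lambda_2+\frac32\lambda_3+\frac12k$, with $\lambda_2,\lambda_3\in\ZZ_{\ge0}$. There are two terms with $w=\frac12$. The one with $k=1$ is $\zeta\mathbf 1_v/z$. The other has $\lambda=(\frac34,-\frac54,1,0)$, so its class $\delta$ has $E\cdot\delta=-\frac54$. It equals
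$$
Q^\delta\frac{-z/4}{(3z/4)\,z}\mathbf 1_v=-\frac{Q^\delta}{3z}\mathbf 1_v.
$$
\end{enumerate}
Thus $\gamma=x_v\mathbf 1_v$ with $x_v=\zeta-\frac13Q^\delta$, and the coefficient of $\mathbf 1z^{-2}$ is $\zeta Q^\phi$. Setting $Q^\beta=e^{-rE\cdot\beta}$, we obtain, at $x_u=0$,
$$
\hat G_{Y,rE}(t,x)=1+2\Big(e^{-r/4}x_v+\frac13e^{r}\Big)t^2+O(t^3).
$$
This diverges for every fixed $x_v$, including $x_v=0$. The coefficient of $t^2$ stays bounded only if $x_v=-\frac13e^{5r/4}+O(e^{r/4})$. The same computation applies to $Y\times\PP^{n-2}\to X\times\PP^{n-2}$. So \eqref{eq:naive} fails in every dimension $n\ge2$.
\end{example}

Next we extend Theorem \ref{thm:klt} to fibrations. The following setting covers a run of the minimal model program ending with a Mori fibre space.

\begin{proposition}
Let $Y$ be a Fano variety and $E$ an effective divisor on $Y$. Assume that:
\begin{enumerate}
\item $g:Y\dashrightarrow Y'$ is a birational contraction to a normal projective variety with $K_{Y'}$ $\QQ$-Cartier;
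\item $h:Y'\to Z$ is a surjective morphism to a projective variety, with connected fibres, whose very general fibre $X$ is Fano;
\item the support of $E$ consists of the $g$-exceptional divisors and the birational transform of $h^*H$, for a general very ample divisor $H$.
\end{enumerate}
Then $\cV(Y')\subseteq\cV(Y)$, and every $u\in\cV(X)$ arises by restriction from a unique $\bar u\in\cV(Y')$. For $y\in\CC^{\cV(Y')}$ we have
$$
\lim_{r\to+\infty}\hat N_{Y,rE}(t,y)=\hat N_X\big(t,(y_{\bar u})_{u\in\cV(X)}\big).
$$
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{thm:klt}, we have $A_{Y'}\ge A_Y$. Choose a common good resolution $W$ on which the divisors of negative discrepancy over $Y'$ are disjoint \cite[Proposition 2.36]{KM98}. The very general fibre $W_z$ has the same property over $X$, so it is a good resolution of $X$. For $u=k\ord_{F'}$ we put $\bar u=k\ord_F$, where $F'$ is a component of $F\cap W_z$.

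The families surviving in the limit have types in $\cV(Y')$, avoid the $g$-exceptional divisors, and consist of curves in the fibres of $W\to Z$. Their restrictions to $W_z$ are unions of free families of $X$ of the same weight. Each free family of $X$ occurs exactly once, because a free curve in $W_z$ is free in $W$. Restricting the identity which defines $n(S)$ to $W_z$ shows that $n(S)$ is the sum of the corresponding numbers for $X$.
\end{proof}

Finally we turn to Landau-Ginzburg models. The regularized period of a Laurent polynomial $f$ is $\hat P_f(t)=\sum_d\operatorname{ct}(f^d)t^d$, where $\operatorname{ct}$ denotes the constant term.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, let $f_r(z_1,\dots,z_n)$ be a Laurent polynomial whose coefficients are finite linear combinations of real powers of $e^{-r}$. Assume that $\hat P_{f_r}(t)=\hat G_{Y,rE}(t,x(r))$ for all $r$. Then there is $b\in\mathbb R^n$ such that
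$$
f=\lim_{r\to+\infty}f_r(e^{-rb_1}z_1,\dots,e^{-rb_n}z_n)
$$
exists, and $\hat P_f(t)=\hat G_X(t,x)$.
\end{corollary}

\begin{proof}
Rescaling the variables does not change the period, so it suffices to find $b$ for which the limit exists. Let $o_m$ be the order in $e^{-r}$ of the coefficient of $z^m$. We need $o_m+\langle b,m\rangle\ge0$ for all exponents $m$ of $f_r$. If the Newton polytope does not contain the origin, a large multiple of a separating linear form works.

Otherwise, let $\lambda$ be the minimum of $\sum a_mo_m$ over all $a_m\ge0$ with $\sum a_m=1$ and $\sum a_mm=0$. By linear programming duality, there is $b$ with $o_m+\langle b,m\rangle\ge\lambda$ for all $m$, and equality holds on the support of a minimizer. The rescaled polynomial is then $e^{-r\lambda}(f_0+o(1))$, where the Newton polytope of $f_0$ contains the origin.

By the theorem of Duistermaat and van der Kallen \cite{DvdK98}, such a Laurent polynomial has $\operatorname{ct}(f_0^d)\ne0$ for some $d\ge1$. Since $\operatorname{ct}(f_r^d)$ converges by Theorem \ref{thm:main}, we conclude that $\lambda\ge0$.
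\end{proof}

\end{document}
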